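\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bx}{\hfill$\square$\vspace{.4cm}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sums of two squares in difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a subset of $\{1,\dots,N\}$ in which no two elements differ by a sum of two squares has $O_\e(N^{2/3+\e})$ elements. The best previous exponent was $7/8$, and there are examples of size $N^{1/2}$. In particular such sets are smaller, by a power of $N$, than the largest sets with no square difference. The proof combines a moment estimate for Fourier coefficients at rationals of large denominator with a positivity property of quadruples of residue classes.
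\end{abstract}

\section{Introduction}

Call a set of integers {\em free} if no two of its elements have a positive difference of the form $x^2+y^2$ with $x,y\in\Z$, and let $D(N)$ be the largest size of a free subset of $\{1,\dots,N\}$. The theorem of Furstenberg \cite{Fu} and S\'ark\"ozy \cite{Sa} on square differences shows that $D(N)=o(N)$. In the other direction, the integers whose digits in base $9$ lie in $\{0,3,6\}$ form a free set, because their nonzero differences have odd $3$-adic valuation. This example, due to Younis \cite{Y1}, gives
\begin{equation}\label{lower}
D(N)\ \gg\ N^{1/2}.
\end{equation}

Until recently the upper bounds were of an entirely different shape. Rice's bound is $N\exp(-c\sqrt{\log N})$; see \cite{Ri}, where it is pointed out that whether such bounds are anywhere near sharp was completely open. Fan and Lott \cite{FL} then proved $D(N)\ll_\e N^{7/8+\e}$ by establishing a quantitative van der Corput property. A power saving has also been announced for square differences \cite{O}. Our main result is the following.

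\begin{thm}\label{main}
For every $\e>0$,
\[
D(N)\ =\ O_\e(N^{2/3+\e}).
\]
\end{thm}

Ruzsa \cite{Ru} constructed sets of size $N^{0.733}$ with no square difference, and Krachun \cite{K} has raised this exponent to $0.7527\ldots$. Theorem~\ref{main} therefore separates the two problems, which the exponent $7/8$ does not.

\begin{cor}
For large $N$, the largest subset of $\{1,\dots,N\}$ with no nonzero square difference has more than $N^{1/12}D(N)$ elements.
\end{cor}

Let us describe the argument. With a smooth cutoff, the additively twisted sum $\sum_{x^2+y^2\le N}e((x^2+y^2)\alpha)$ is governed by the rational approximations to $\alpha$ of denominator at most $N^{1/2}$ (cf.\ \cite{HL}). At a fraction with odd denominator $q$ it is roughly proportional to $\chi(q)N/q$, where $\chi$ is the nontrivial character modulo $4$. The number of representations of elements of $A-A$ as sums of two squares is accordingly governed by a series
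\begin{equation}\label{series}
\sum_{q\le N^{1/2}}\frac{\chi(q)}{q}\sum_{a\in(\Z/q\Z)^*}|\widehat{1_A}(a/q)|^2 ,
\end{equation}
and the difficulty is that the negative terms might cancel the positive ones.

We treat large and small denominators differently. An extremal free set cannot concentrate on a progression of square step. We show that this fact, together with $|A|>N^{2/3+\e}$, makes all terms with $q$ larger than a small power of $N$ negligible. High moments of sums over rational frequencies were used for square differences by Bloom and Maynard \cite{BM} and by Green and Sawhney \cite{GS}, and this step is in the same spirit.

The remaining terms define a kernel which is not positive definite. We embed it in a function of four points which is positive definite across two reflections, at the price of a correction supported where all four points are congruent. The correction is small enough to be absorbed by passing to progressions of square step. Deriving norms from reflections is a standard device (see \cite{CL}). To our knowledge, its use in S\'ark\"ozy's problem, together with a recursion on such progressions, originates in \cite{O}. We use no results from these papers: the proof needs only the large sieve and elementary estimates.

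We do not determine whether (\ref{lower}) is sharp. The number $2/3$ enters the proof three times: at denominators near $N^{1/3}$ in Proposition~\ref{large}, at the prime $2$ in Proposition~\ref{choice}, and in the convergence of the series in (\ref{zcond2}).

Section~\ref{sec2} deals with large denominators, and section~\ref{sec3} makes (\ref{series}) precise. The four-point inequality is proved in section~\ref{sec4}. It is useful only at primes larger than a constant, and section~\ref{sec5} disposes of the others. The theorem is deduced in section~\ref{sec6}.

Throughout, $\s\in(2/3,1)$ is fixed and $N$ is large. Implied constants may depend on $\s$ and $\e$. The letter $c$ denotes a positive constant depending only on $\s$, not always the same one. We write $e(t)=e^{2\pi it}$, and $\omega(d)$ for the number of distinct prime factors of $d$. The divisor bound is used freely. The Ramanujan sums $c_q(n)=\sum_{a\in(\Z/q\Z)^*}e(an/q)$ satisfy
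\begin{equation}\label{ram}
|c_q(n)|\le (q,n),\qquad 1_{m\mid n}=\frac1m\sum_{q\mid m}c_q(n).
\end{equation}

\section{Thin weights and large denominators}\label{sec2}

A {\em weight} is a real function $\nu$ on $\Z$ supported in $[0,N)$. We write $\nu(S)=\sum_{x\in S}\nu(x)$ and call $\nu(\Z)$ the {\em mass}. We say that $\nu$ is {\em thin} if
\[
|\nu|(P)\ \le\ \tfrac12\,(|P|/N)^\s
\]
for every finite arithmetic progression $P$ whose step is a positive square. A thin weight remains thin when multiplied by a real function bounded by $1$. It also remains thin under the rescaling
\[
\nu_{d,r}(x)=\nu(d^2x+r),\qquad 0\le r<d^2.
\]
Both operations preserve the property of having free support.

If $\nu$ is thin then $|\nu|(\Z)\le1$ and $|\nu(x)|\le N^{-\s}$. For a half-open interval $I$ of length $N/T$ we have
\begin{equation}\label{sq}
|\nu|\big((r+d^2\Z)\cap I\big)\ \le\ (d^2T)^{-\s}\qquad(d^2T\le N).
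\end{equation}
Moreover
\begin{equation}\label{all}
|\nu|(r+d\Z)\ \le\ 2d^{-1/4}\qquad(d\le N^{2/3}).
\end{equation}
Indeed, for $d\le N^{1/2}$ the class splits into $d$ classes modulo $d^2$, and (\ref{sq}) gives the bound $d^{1-2\s}$. For larger $d$ the class has at most $2N^{1/2}$ points in $[0,N)$, which gives the bound $2N^{-1/6}$.

Let $\widehat\nu(\alpha)=\sum_y\nu(y)e(-\alpha y)$, and put
\[
g_q(x)=\frac1q\sum_y\nu(y)c_q(x-y)=\frac1q\sum_{a\in(\Z/q\Z)^*}\widehat\nu(a/q)\,e(ax/q),
\]
\begin{equation}\label{Eq}
E_q=E_q(\nu)=\frac1q\sum_{a\in(\Z/q\Z)^*}|\widehat\nu(a/q)|^2=\sum_x\nu(x)g_q(x)=\sum_{x\bmod q}g_q(x)^2.
\end{equation}

\begin{prop}\label{large}
Uniformly for thin weights $\nu$,
\[
\sum_{q\le N^{3/5}}E_q\ \ll\ N^\e\qquad\text{and}\qquad\sum_{N^{1/1600}<q\le N^{3/5}}E_q\ \ll\ N^{-c}.
\]
\end{prop}

\pf We first show that for $0\le x<N$ and $d\ge1$,
\begin{equation}\label{point}
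\sum_{q\le2N^{3/5},\ d\mid q}|g_q(x)|\ \ll\ N^\e d^{-1/4}.
\end{equation}
We may assume $d\le 2N^{3/5}$. The term $y=x$ in the definition of $g_q$ contributes at most $2N^{3/5-\s}/d$. For $0<|n|<N$, the inequality $(dq',n)\le(d,n)(q',n)$ shows that the sum of $(q,n)/q$ over the $q$ in question is $O(N^\e(d,n)/d)$. The other terms therefore contribute
\[
\ll\ N^\e\sum_{\ell\mid d}\frac\ell d\,|\nu|(x+\ell\Z),
\]
and (\ref{point}) follows from (\ref{all}). The case $d=1$ and (\ref{Eq}) give the first assertion.

For the second, let $N^{1/1600}\le Q\le N^{3/5}$, and let all moduli run over $(Q,2Q]$. Put $E=\sum_qE_q$ and $g=\sum_qg_q$. Let $k$ be the least integer with $Q^k\ge N^{1/3}$. Then $k$ is bounded, and
\begin{equation}\label{Qk}
N^{1/3}\le Q^k\le N^{2/3}.
\end{equation}
H\"older's inequality gives $E^k\le\sum_x|\nu(x)|\,|g(x)|^k$. Given $Y\ge1$, write $g^k=F+F'$, where $F$ is the sum of the products $g_{q_1}\cdots g_{q_k}$ in which $(q_i,q_j)\le Y$ for all $i\ne j$. If $k=1$ then $F'=0$. Otherwise (\ref{point}) shows that on $[0,N)$
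\[
|F'|\ \le\ k^2\Big(\sum_q|g_q|\Big)^{k-2}\sum_q|g_q|\sum_{d\mid q,\ d>Y}\ \sum_{q':\,d\mid q'}|g_{q'}|\ \ll\ N^\e Y^{-1/4}.
\]
Hence, by Cauchy--Schwarz,
\begin{equation}\label{Ek}
E^k\ \ll\ N^\e Y^{-1/4}+\Big(N^{-\s}\sum_{0\le x<N}F(x)^2\Big)^{1/2}.
\end{equation}

The frequencies of the trigonometric polynomial $F$ are sums $\xi=\sum a_i/q_i$ of reduced fractions, taken modulo $1$. We claim that each arises in $O(N^\e Y^{2k^2})$ ways. If $\xi$ has denominator $m$, then $q_i$ divides $m\prod_{j\ne i}q_j$, and so $q_i/(q_i,m)\le Y^{k-1}$. This leaves $O(N^\e Y^{k-1})$ choices for each $q_i$. Once the moduli are fixed, the $i$-th fractions in two representations differ by a multiple of $1/G_i$, where $G_i=(q_i,\prod_{j\ne i}q_j)\le Y^{k-1}$. This proves the claim.

The squares of the absolute values of the coefficients of $g_q$ add up to $E_q/q$. By the claim and Cauchy--Schwarz, the corresponding sum for $F$ is
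\[
\ll\ N^\e Y^{2k^2}(E/Q)^k\ \ll\ N^{2\e}Y^{2k^2}Q^{-k}.
\]
The large sieve \cite{MV} states that $\sum_{0\le x<N}|\sum_\xi b_\xi e(\xi x)|^2\le(N+\Delta^{-1})\sum_\xi|b_\xi|^2$ when the $\xi$ are $\Delta$-separated modulo $1$. We may take $\Delta=(2Q)^{-2k}$. By (\ref{Qk}),
\[
\sum_{0\le x<N}F(x)^2\ \ll\ N^\e Y^{2k^2}(NQ^{-k}+Q^k)\ \ll\ N^{2/3+\e}Y^{2k^2}.
\]
With $Y=N^{(\s-2/3)/(4k^2)}$, (\ref{Ek}) now gives $E\ll N^{-c}$. Summing over dyadic $Q$ completes the proof. \bx

\section{The truncated singular series}\label{sec3}

Fix a constant $z\ge5$, large enough in terms of $\s$ that (\ref{zcond1}) and (\ref{zcond2}) below hold. Neither condition involves any other parameter. Set
\[
R=N^{1/100},\qquad W=\prod_{p\le z}p,\qquad \Pi=\prod_{z<p\le R}p.
\]
A nonzero integer $n$ is {\em good at $2$} if the odd part of $|n|$ is $1$ modulo $4$, and {\em good at} an odd prime $p$ if its $p$-adic valuation is even. Zero is good at no prime. We call $n$ {\em good} if it is good at every $p\le z$. These properties are unaffected by multiplying $n$ by a nonzero square. For $\nu\ge0$ we measure pairs $(x,y)$ by $\nu(x)\nu(y)$, and let
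\[
b(\nu)=\sum_{x-y\ \text{not good}}\nu(x)\nu(y).
\]
Define
\[
K(n)=\sum_{q\mid\Pi,\ q\le R}\ \prod_{p\mid q}\frac{\chi(p)c_p(n)}{p+\chi(p)},\qquad
H(n)=\sum_{q\mid\Pi,\ q\le R}\ \prod_{p\mid q}\frac{2c_p(n)}{p+2}.
\]
Both functions are even. By (\ref{ram}),
\begin{equation}\label{KH}
K(n),H(n)\ll N^\e\quad(0<|n|<N),\qquad K(0),H(0)\ll RN^\e.
\end{equation}
The function $H$ will be needed in the next section. Here we show that $K$ is negligible on a free set with few differences that are not good.

\begin{prop}\label{detect}
Let $\nu\ge0$ be a thin weight with free support, and let $w,w'$ be real functions bounded by $1$. Then
\[
\sum_{x,y}w(x)w'(y)\nu(x)\nu(y)K(x-y)\ \ll\ N^\e b(\nu)+N^{-c}.
\]
\end{prop}

\pf Let $V=2^J\asymp N^\theta$, where $\theta>0$ is small in terms of $\s$. Divide $[0,N)$ into $V^2$ equal intervals, and divide each into residue classes modulo $W^{J+2}$. This produces $N^{O(\theta)}$ cells. Call two cells $C,C'$ {\em separated} if their intervals are at least $N/V$ apart and $p^{J+1}\nmid x-y$ for all $p\le z$, $x\in C$, $y\in C'$. By (\ref{sq}), (\ref{all}) and (\ref{KH}), the pairs of cells which are not separated contribute $O(N^\e V^{-1/4}+RN^{\e-\s})$.

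On a separated pair of cells, the sign of $x-y$, its valuations at the primes $p\le z$, and its odd part modulo $4$ are all constant. Thus either every difference is good or none is. The pairs of cells of the second kind contribute $O(N^\e b(\nu))$.

Fix a pair $C,C'$ of the first kind, and let $x\in C$, $y\in C'$ lie in the support of $\nu$. Let $n$ be the largest divisor of $|x-y|$ coprime to $W$. Then $|x-y|=2^vu^2n$ with $u$ odd, and $n\equiv1\pmod4$. Also $n=X^2(1+O(1/V))$ for a number $X\in[N^{1/3},N^{1/2}]$ depending only on the cells. Since $|x-y|$ is not a sum of two squares, $n$ has a prime factor congruent to $3$ modulo $4$. Therefore
\begin{equation}\label{zero}
0=\prod_{p\mid n}(1+\chi(p))=\sum_{j\ell^2\mid n}\mu(\ell)\chi(j)=2\sum_{j\ell^2\mid n}\mu(\ell)\chi(j)\,U\!\left(\frac{j\ell}{\sqrt n}\right),
\end{equation}
where $U(t)=\max(0,\min(1,\frac12(1-\log t)))$. The last step uses $U(t)+U(1/t)=1$ and the invariance of $\chi(j)$ under $j\mapsto n/(j\ell^2)$.

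Replacing $\sqrt n$ by $X$ changes (\ref{zero}) by $O(N^\e/V)$. Discarding the terms with $\ell>R^3$ changes it by $O(N^\e)$, but only on a set of pairs $(x,y)$ whose measure, over all cells, is at most $\sum_{\ell>R^3}\ell^{-2\s}\ll1/R$. What remains has the form $\sum_{m\mid x-y}\lambda_m$. Here $\lambda_m\ll N^\e$ depends only on $m$ and the cells, and vanishes unless $(m,W)=1$ and $m\le3XR^3\le N^{3/5}$. By (\ref{ram}),
\[
\sum_{m\mid x-y}\lambda_m=\sum_{q\le N^{3/5}}\beta_q\,c_q(x-y),\qquad \beta_q=\sum_{m:\,q\mid m}\frac{\lambda_m}m\ll\frac{N^\e}q .
\]

We evaluate $\beta_q$ for $q\le R$. It vanishes unless $(q,W)=1$. In that case, with $q'=q/(q,\ell^2)$,
\[
\beta_q=2\sum_{\substack{\ell\le R^3\\(\ell,W)=1}}\frac{\mu(\ell)\chi(q')}{\ell^2q'}\sum_{(i,W)=1}\frac{\chi(i)}i\,U\!\left(\frac{iq'\ell}X\right).
\]
By partial summation the inner sum is $L_0+O(q'\ell/X)$, where $L_0=\frac\pi4\prod_{p\le z}(1-\chi(p)/p)$. With an error $O(R^{-3})$ we may replace it by $L_0$ and extend the sum over $\ell$ to infinity. This gives an Euler product over $p>z$. Its factor is $1-p^{-2}$ if $p\nmid q$, is $\chi(p)/p-p^{-2}$ if $p\,\|\,q$, and is $0$ if $p^2\mid q$. The ratio of the second factor to the first is $\chi(p)/(p+\chi(p))$. Hence
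\[
\sum_{q\le R}\beta_q\,c_q(x-y)=2L_0\prod_{p>z}(1-p^{-2})\cdot K(x-y)+O(1/R),
\]
and the constant multiplying $K$ is positive.

Up to errors whose total contribution is $O(N^{-c})$, we may thus replace $K(x-y)$ on $C\times C'$ by a fixed multiple of $\sum_{q>R}\beta_qc_q(x-y)$. The weights $\nu_1=w1_C\nu$ and $\nu_2=w'1_{C'}\nu$ are thin, and
\[
\Big|\sum_{x,y}\nu_1(x)\nu_2(y)c_q(x-y)\Big|\ \le\ q\,E_q(\nu_1)^{1/2}E_q(\nu_2)^{1/2}.
\]
By Proposition~\ref{large} and Cauchy--Schwarz, each pair of cells contributes $O(N^{-c})$, with $c$ independent of $\theta$. There are $N^{O(\theta)}$ pairs, so the proposition follows for $\theta$ small. \bx

\section{A substitute for positive definiteness}\label{sec4}

For $\mathbf x=(x_0,x_1,x_2,x_3)$ and a prime $p>z$, let $\delta_{uv}$ be the indicator of $x_u\equiv x_v\pmod p$. Let $\delta_p$ be the indicator that all four coordinates are congruent modulo $p$. Put $t_{03}=t_{12}=\chi(p)$ and $t_{01}=t_{02}=t_{13}=t_{23}=2$, and define
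\[
\psi_p(\mathbf x)=\prod_{u<v}\frac{1+t_{uv}\delta_{uv}}{1+t_{uv}/p},\qquad \Psi_p=\psi_p+27\,\delta_p.
\]

\begin{lem}\label{psd}
As a matrix with rows $(x_0,x_1)$ and columns $(x_2,x_3)$, the function $\Psi_p$ is symmetric and positive semidefinite. The same is true with rows $(x_0,x_2)$ and columns $(x_1,x_3)$.
\end{lem}

\pf Exchanging $x_1$ and $x_2$ preserves $\Psi_p$, so it suffices to prove the first statement. Relative to a residue $y$, an ordered pair of residues has one of four types: neither entry is $y$, only the first is, only the second is, or both are. Let $\rho=\prod_{u<v}(1+t_{uv}/p)$, which is at least $1$, and let $k=1+\chi(p)$. Then $\rho\Psi_p(\mathbf x)$ is the product, over $y\in\Z/p\Z$, of the entries of
\[
\begin{pmatrix}1&1&1&3\\1&3&k&9k\\1&k&3&9k\\3&9k&9k&81k^2+27\rho\end{pmatrix}
\]
indexed by the types of $(x_0,x_1)$ and $(x_2,x_3)$ relative to $y$. The first three pivots of this matrix are $1$, $2$ and $3/2$. The last is $27\rho-27$ if $k=0$, and $27\rho+165$ if $k=2$. So the matrix is positive semidefinite, and the lemma follows because entrywise products preserve this property. \bx

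Since $c_p(x_u-x_v)=p\delta_{uv}-1$, we can also write
\begin{equation}\label{kappa}
\psi_p=\prod_{u<v}(1+\kappa_{p,uv}),\qquad \kappa_{p,uv}=\frac{t_{uv}\,c_p(x_u-x_v)}{p+t_{uv}}.
\end{equation}
Each $\kappa_{p,uv}$ has mean zero on $(\Z/p\Z)^4$ and is $O(\delta_{uv}+1/p)$. Any two distinct $\delta_{uv}$ are independent. Consequently every nonempty product of distinct $\kappa_{p,uv}$ has mean $O(p^{-2})$, and the mean $m_p$ of $\Psi_p$ is $1+O(p^{-2})$. We require $z$ to be so large that
\begin{equation}\label{zcond1}
\prod_{p>z}\min(1,m_p)\ \ge\ \tfrac12 .
\end{equation}

For $d\mid\Pi$ and real functions $f_0,\dots,f_3$ on $\Z/\Pi\Z$, let
\[
\Lambda_d(f_0,f_1,f_2,f_3)=\E\ \prod_{v=0}^3f_v(x_v)\prod_{p\mid\Pi/d}\Psi_p(\mathbf x),
\]
where $\E$ is the average over $(\Z/\Pi\Z)^4$. We abbreviate $\Lambda_d(f,f,f,f)$ to $\Lambda_d(f)$.

\begin{lem}\label{norm}
We have $\Lambda_d(f)\ge0$, and $\Lambda_d(f)^{1/4}$ is a seminorm. Moreover $\Lambda_d(f)\le2\Lambda_1(f)$.
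\end{lem}

\pf Lemma~\ref{psd} gives nonnegativity, and also the Cauchy--Schwarz inequalities
\[
\Lambda_d(f_0,f_1,f_2,f_3)^2\le\Lambda_d(f_0,f_1,f_0,f_1)\,\Lambda_d(f_2,f_3,f_2,f_3),
\]
\[
\Lambda_d(f_0,f_1,f_0,f_1)^2\le\Lambda_d(f_0)\,\Lambda_d(f_1).
\]
Thus $|\Lambda_d(f_0,f_1,f_2,f_3)|\le\prod_v\Lambda_d(f_v)^{1/4}$, and the triangle inequality follows by multilinearity. Let $f'$ be the average of the translates of $f$ by multiples of $\Pi/d$. As $\Lambda_1$ is translation invariant,
\[
\Lambda_1(f)\ \ge\ \Lambda_1(f')\ =\ \Lambda_d(f)\prod_{p\mid d}m_p,
\]
and (\ref{zcond1}) applies. \bx

We shall apply these seminorms to the function
\[
f_\nu=\sum_{h\mid\Pi,\ h\le R}h\,g_h ,
\]
which depends linearly on the weight $\nu$ and has mean $\nu(\Z)$. The next lemma compares $f_\nu$ with $\nu$.

For $q\mid\Pi$, a {\em test function modulo $q$} is a product $\phi=\prod_{p\mid q}\phi_p$ with the following properties: $\phi_p(\mathbf x)$ depends only on which of the $x_v$ are congruent modulo $p$, it is $O(1)$, and its mean is $O(p^{-2})$. The constants here are absolute. We write
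\[
\langle\phi,\nu\rangle=\sum_{\mathbf x\in\Z^4}\phi(\mathbf x)\prod_v\nu(x_v),\qquad
\langle\phi,f_\nu\rangle=\E\ \phi(\mathbf x)\prod_vf_\nu(x_v).
\]

\begin{lem}\label{tail}
Let $\nu$ be thin, and for each $q\mid\Pi$ let $\phi^{(q)}$ be a test function modulo $q$. Then $\langle\phi^{(q)},\nu\rangle=\langle\phi^{(q)},f_\nu\rangle$ for $q\le R$, and
\[
\sum_{R^{1/2}<q\le R^6}|\langle\phi^{(q)},\nu\rangle|\ +\sum_{q>R^{1/2}}|\langle\phi^{(q)},f_\nu\rangle|\ \ll\ N^{-c}.
\]
\end{lem}

\pf We use the following case of Finner's inequality \cite{Fi} twice. Suppose each function $F_v$ depends on some of a finite list of variables, and each variable occurs in at least two of the functions. Then
\begin{equation}\label{finner}
\sum\ \prod_v|F_v|\ \le\ \prod_v\|F_v\|_{\ell^2},
\end{equation}
each norm being taken over the variables of $F_v$. To see this, sum over one variable at a time, using Cauchy--Schwarz and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$.

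By (\ref{ram}), $q\,\nu(x+q\Z)=\sum_{h\mid q}hg_h(x)$. The average of $f_\nu$ over $x+q\Z$ is the same sum restricted to $h\le R$. So $\langle\phi^{(q)},\nu\rangle$ is the sum, over divisors $h_0,\dots,h_3$ of $q$, of
\[
I=\E\ \phi^{(q)}(\mathbf x)\prod_vh_v\,g_{h_v}(x_v),
\]
and $\langle\phi^{(q)},f_\nu\rangle$ is the same sum restricted to $h_v\le R$. This proves the first assertion.

Fix the $h_v$. For each $p\mid q$ let $S_p=\{v:p\mid h_v\}$, and average $\phi_p$ over the residues $x_v\bmod p$ with $v\notin S_p$. If $S_p$ is empty, the result is $O(p^{-2})$. Otherwise it is a bounded function depending only on which of the remaining coordinates are congruent. It is then a linear combination, with bounded coefficients, of the indicators that the coordinates are congruent within each block of a partition of $S_p$. A partition with a singleton block contributes nothing, because $g_h$ sums to zero over each class modulo $h/p$. For every other choice of partitions we obtain a sum of $\prod_vg_{h_v}$ with one variable in $\Z/p\Z$ for each block, and (\ref{finner}) applies. By (\ref{Eq}),
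\[
|I|\ \le\ C^{\omega(q)}m^{-2}\prod_vE_{h_v}^{1/2},\qquad m=q/\mathrm{lcm}(h_0,\dots,h_3),
\]
with $C$ absolute. Furthermore $I=0$ unless each prime dividing one of the $h_v$ divides at least two of them.

Quadruples with this last property can be written $h_v=\prod_{S\ni v}n_S$, where $S$ runs over the subsets of $\{0,1,2,3\}$ with at least two elements. Apply (\ref{finner}) to the variables $n_S$. By the divisor bound, if each $h_v$ is confined to a set $\mathcal H_v\subset[1,R^6]$, the sum of $\prod_vE_{h_v}^{1/2}$ over these quadruples is
\[
\ll\ N^\e\prod_v\Big(\sum_{h\in\mathcal H_v}E_h\Big)^{1/2}.
\]
If $q>R^{1/2}$, then either $m>R^{1/4}$ or some $h_v$ exceeds $R^{1/16}=N^{1/1600}$. We have $C^{\omega(q/m)}\ll N^\e$ and $\sum_{m\ge t}C^{\omega(m)}m^{-2}\ll t^{-1/2}$. Both cases therefore contribute $O(N^{-c})$, by Proposition~\ref{large}. \bx

We now set $L(\nu)=\Lambda_1(f_\nu)$ and derive the recursion on which the theorem rests.

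\begin{prop}\label{rec}
Let $\nu\ge0$ be a thin weight of mass $M$.

(a) We have $\frac12M^4\le L(\nu)\ll N^\e M^4+N^{-c}$.

(b) If $\nu$ has free support and $1\le Z\le R^{1/2}$, then
\begin{multline*}
L(\nu)\ \le\ 2\sum_{d\mid\Pi,\ 1<d\le Z}27^{\omega(d)}d^3\sum_{0\le r<d^2}L(\nu_{d,r})\\
+\ O\Big(N^\e M^2b(\nu)+N^\e\sum_{d\mid\Pi,\ Z<d\le R}\ \sum_{r\bmod d}\nu(r+d\Z)^4+Z^2N^{-c}\Big).
\end{multline*}
\end{prop}

\pf In this proof $d$ and $q$ are divisors of $\Pi$. The products $\Phi_q=\prod_{p\mid q}(\Psi_p-1)$ are test functions. Expanding the product defining $\Lambda_d$ and using Lemma~\ref{tail}, we obtain
\begin{equation}\label{expand}
\Lambda_d(f_\nu)=\sum_{q\le R/d,\ (q,d)=1}\langle\Phi_q,\nu\rangle+O(N^{-c})\qquad(d\le R^{1/2}).
\end{equation}
We have $\Psi_p(\mathbf x)-1\ll1/p$ unless $p$ divides $\prod_{u<v}(x_u-x_v)$. Hence $\sum_{q\le R}|\Phi_q(\mathbf x)|$ is $O(N^\e)$ when the $x_v\in[0,N)$ are distinct, and it is always $O(RN^\e)$. It follows that
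\begin{equation}\label{triv}
\sum_{q\le R}|\langle\Phi_q,\nu\rangle|\ \ll\ N^\e(M^4+RN^{-\s}M).
\end{equation}
This gives the upper bound in (a). The lower bound is the case $d=\Pi$ of Lemma~\ref{norm}.

For (b), consider
\[
T=\sum_{\mathbf x}\ \prod_v\nu(x_v)\cdot K(x_0-x_3)K(x_1-x_2)\prod_{u\in\{0,3\}}\ \prod_{v\in\{1,2\}}H(x_u-x_v).
\]
By (\ref{KH}), the terms in which $x_1$ or $x_2$ equals another coordinate contribute $O(R^6N^{\e-\s})$. In the other terms fix $x_1$ and $x_2$. The factors $H$ then form a function of $x_0$ times a function of $x_3$, each of size $O(N^\e)$. Proposition~\ref{detect} gives
\begin{equation}\label{Tsmall}
T\ \ll\ N^\e M^2b(\nu)+N^{-c}.
\end{equation}

On the other hand, we can multiply out the six sums defining the factors $K$ and $H$. Each term is a test function modulo some $q\le R^6$, whose factor at each $p\mid q$ is a nonempty product of the $\kappa_{p,uv}$. There are at most $63^{\omega(q)}\ll N^\e$ terms for each $q$. For $q\le R$ all choices occur, and by (\ref{kappa}) they add up to $\prod_{p\mid q}(\psi_p-1)$. Lemma~\ref{tail} disposes of the terms with $q>R$. Writing $\psi_p-1=(\Psi_p-1)-27\delta_p$, we arrive at
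\[
T=\sum_{d\le R}(-27)^{\omega(d)}\sum_{r\bmod d}\ \sum_{q\le R/d,\ (q,d)=1}\langle\Phi_q,\nu1_{r+d\Z}\rangle+O(N^{-c}).
\]
Apply (\ref{triv}) to the weights $\nu1_{r+d\Z}$ when $d>Z$, and (\ref{expand}) when $d\le Z$. The term $d=1$ becomes $L(\nu)$. In view of (\ref{Tsmall}), and up to the error term stated in (b),
\[
L(\nu)\ \le\ \sum_{1<d\le Z}27^{\omega(d)}\sum_{r\bmod d}\Lambda_d(f_{\nu1_{r+d\Z}}).
\]

Split each class modulo $d$ into $d$ classes modulo $d^2$. By Lemma~\ref{norm} and H\"older's inequality, the inner sum is at most
\[
d^3\sum_{0\le r<d^2}\Lambda_d(f_{\nu1_{r+d^2\Z}}).
\]
The form $\Lambda_d$ sees only the terms $hg_h$ with $(h,d)=1$, and for these $c_h(d^2n)=c_h(n)$. The substitution $x\mapsto d^2x+r$ permutes the residues modulo $\Pi/d$ and preserves $\Psi_p$ for $p\nmid d$. Therefore
\[
\Lambda_d(f_{\nu1_{r+d^2\Z}})=\Lambda_d(f_{\nu_{d,r}})\le2L(\nu_{d,r}),
\]
which proves (b). \bx

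\section{Choice of the weight}\label{sec5}

To use Proposition~\ref{rec} we need a weight for which $b(\nu)$ is small. We restrict to a set defined by digits, one prime at a time, as in the constructions of \cite{Ru,Y1}. At the prime $2$ we also make use of the ordering of the integers, a device related to that of \cite{K}. Put $\s'=\frac12(\s+\frac23)$.

\begin{prop}\label{choice}
For every sufficiently small $\eta>0$ there is $\beta\in(0,\eta)$ such that the following holds for large $N$. Suppose there is a thin weight $\nu_0\ge0$ of mass $\frac12$ with free support. Then there is a thin weight $\nu\ge0$ with free support and mass $M\ge N^{-\eta}$, such that $b(\nu)\le M^2N^{-\beta}$ and
\begin{equation}\label{spread}
\nu(r+d^2\Z)\le Md^{-2\s'}\qquad\text{for all $r$ and all $d\le N^{1/4}$ coprime to $W$.}
\end{equation}
\end{prop}

\pf Let $2=p_1<\dots<p_k$ be the primes up to $z$, and let $\s=\s_0>\dots>\s_k=\s'$ be equally spaced. For $1\le i\le k$ we construct a thin weight $\nu_i\ge0$ with free support and mass $M_i\ge N^{-i\eta/k}$, having two further properties:
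\begin{itemize}
\item[(i)] $\nu_i(r+d^2\Z)\le M_id^{-2\s_i}$ for all $d\le N^{1/4}$ coprime to $p_1\cdots p_i$;
\item[(ii)] the pairs whose difference fails to be good at one of $p_1,\dots,p_i$ have measure at most $M_i^2N^{-\beta_i}$, where $\beta_i>0$ is independent of $N$.
\end{itemize}
Then $\nu=\nu_k$ will do. Put $M_0=\frac12$. By (\ref{sq}), $\nu_0$ satisfies (i) up to a factor $2$.

Suppose $\nu_{i-1}$ is given, and let $p=p_i$. Choose $J$ with $p^J\asymp N^\theta$, where $\theta\in(0,\eta)$ is small in terms of $\s$, $\eta$ and (if $i>1$) $\beta_{i-1}$. We color the integers in $[0,N)$ with $G$ colors, as follows.

If $p$ is odd, then $G=p^J$, and the color of $x$ is the list of the coefficients of $p,p^3,\dots,p^{2J-1}$ in its base $p$ expansion. If $x$ and $y$ have the same color and $x-y$ is not good at $p$, then $x\equiv y\pmod{p^{2J}}$.

If $p=2$, then $G=4^J$. Let $x/N=\sum_{j\ge0}a_j(x)2^{-j-1}$ be the binary expansion, and color $x$ by the residue of $x-\sum_{j<J}a_j(x)4^j$ modulo $4^J$. Suppose $x>y$ have the same color and their expansions first differ at an index $j<J$. Then $a_j(x)=1$ and $a_j(y)=0$, so $x-y\equiv4^j\pmod{4^{j+1}}$, and $x-y$ is good at $2$. Thus two integers of the same color whose difference is not good at $2$ lie in the same one of $2^J$ intervals of length $N/2^J$, and are congruent modulo $4^J$.

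In either case let $\nu'$ be the restriction of $\nu_{i-1}$ to a color of largest mass. Choose $m\le N^{1/2}$ coprime to $p_1\cdots p_i$, and $0\le r<m^2$, so as to maximize $m^{2\s_i}\nu'(r+m^2\Z)$. Set $\nu_i=\nu'_{m,r}$. Comparison with $m=1$ gives
\begin{equation}\label{Mi}
M_i\ \ge\ M_{i-1}G^{-1}m^{-2\s_i}.
\end{equation}
Since $M_i\le m^{-2\s}$ by (\ref{sq}), we have $m\le N^{O(\eta)}$, and so $m\le N^{1/8}$ for $\eta$ small. Property (i) for $\nu_i$ now follows from maximality. Property (i) for $\nu_{i-1}$ gives $M_i\le2M_{i-1}m^{-2\s_{i-1}}$. Together with (\ref{Mi}), this improves the bound on $m$ to $N^{O(\theta)}$. Hence $M_i\ge M_{i-1}N^{-O(\theta)}$, which is the required bound on the mass.

It remains to check (ii). For $i>1$, the pairs which fail at an earlier prime have measure at most
\[
M_{i-1}^2N^{-\beta_{i-1}}\ \le\ M_i^2N^{O(\theta)-\beta_{i-1}}.
\]
Next fix $x$ in the support of $\nu_i$, and consider the $\nu_i$-mass of the $y$ for which $x-y$ is not good at $p$. If $p$ is odd, the integers $m^2y+r$ in question lie in one class modulo $(mp^J)^2$. By (i) for $\nu_{i-1}$ and (\ref{Mi}), their mass is at most
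\[
M_{i-1}(mp^J)^{-2\s_{i-1}}\ \le\ M_i\,p^{J(1-2\s_{i-1})}\ \le\ M_i\,p^{-J/3}.
\]
If $p=2$, they lie in one class modulo $(2^Jm)^2$ and in an interval of length $N/2^J$. By (\ref{sq}) and (\ref{Mi}), their mass is at most
\[
(8^Jm^2)^{-\s}\ \le\ 2M_1\,2^{-(3\s-2)J}.
\]
Since $\s>2/3$ and $\theta$ is small, each of these bounds saves a fixed power of $N$. This proves (ii). \bx

\section{Proof of Theorem~\ref{main}}\label{sec6}

Put $\gamma=2+3\s'$, so that $4<\gamma<6\s'$ and $\gamma<5$. Because $\gamma>4$, we can require $z$ to be so large that
\begin{equation}\label{zcond2}
2\sum_{d>1,\ (d,W)=1}\mu(d)^2\,27^{\omega(d)}\,d^{\,3-\gamma}\ \le\ \tfrac12 .
\end{equation}

Suppose that $D(N)/N^\s$ is unbounded. Then there are arbitrarily large $N$ such that $D(n)/n^\s\le D(N)/N^\s$ for all $n\le N$. For such an $N$, let $A\subset[0,N)$ be a free set of size $D(N)$. A progression $P\subset[0,N)$ of square step contains at most $D(|P|)$ elements of $A$, because the sums of two squares are closed under multiplication by squares. Hence $\nu_0=1_A/(2|A|)$ is thin.

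Fix a value $c\le1/100$ for which Proposition~\ref{rec} holds. Apply Proposition~\ref{choice} with a small $\eta\le c/10$ to obtain $\nu$, $M$ and $\beta$, and put $Z=N^{\beta/10}$. Then $Z\le R^{1/2}$ and $Z^{14}N^{-c}=o(M^4)$. From now on $\e$ is taken small in terms of $\beta$ and $\s$. For $m\le Z^2$ coprime to $W$, let
\[
S(m)=m^\gamma\sum_{0\le r<m^2}L(\nu_{m,r}).
\]
By Proposition~\ref{rec}(a) and (\ref{spread}),
\[
S(m)\ \ll\ N^\e M^4m^{\gamma-6\s'}+Z^{14}N^{-c}.
\]
In particular
\begin{equation}\label{deep}
S(m)=o(M^4)\qquad\text{uniformly for } Z<m\le Z^2.
\end{equation}

Now let $m\le Z$. Apply Proposition~\ref{rec}(b) to each $\nu_{m,r}$, sum over $r$, and multiply by $m^\gamma$. We estimate the three error terms in turn. Since $\sum_rb(\nu_{m,r})\le b(\nu)$, the first contributes $O(Z^5N^{\e-\beta}M^4)$. For $d\mid\Pi$ with $d\le R$, (\ref{spread}) gives $\nu_{m,r}(r'+d\Z)\le dM(md)^{-2\s'}$. So the second contributes
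\[
\ll\ N^\e M^4m^{\gamma-6\s'}\sum_{d>Z}d^{\,3-6\s'}\ \ll\ N^\e M^4Z^{4-6\s'}.
\]
The third contributes $O(Z^9N^{-c})$. All three are $o(M^4)$. Since $(\nu_{m,r})_{d,r'}=\nu_{md,\,r+m^2r'}$, we obtain
\[
S(m)\ \le\ 2\sum_{d\mid\Pi,\ 1<d\le Z}27^{\omega(d)}d^{\,3-\gamma}S(md)+o(M^4),
\]
uniformly for $m\le Z$ coprime to $W$.

Let $S^*$ be the maximum of $S(m)$ over these $m$. By (\ref{zcond2}) and (\ref{deep}), $S^*\le\frac12S^*+o(M^4)$, and so $S^*=o(M^4)$. But $S^*\ge S(1)=L(\nu)\ge\frac12M^4$ by Proposition~\ref{rec}(a). This contradiction shows that $D(N)\ll N^\s$. As $\s\in(2/3,1)$ was arbitrary, the theorem follows. \bx

\end{document}
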